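# Convergence of the projective factor and the isomorphism theorem for N = 1, 2, 3 supergeometric vertex operator superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barron proved that the categories of N=1 Neveu–Schwarz and N=1 supergeometric vertex operator superalgebras are isomorphic, assuming that a certain projective factor converges. We prove this convergence conjecture. We then prove the isomorphism theorem for N = 1, 2, 3 and every central charge. For N=3 the analogue of the conjecture is false, and we determine the disc on which sewing converges.

## 1. Introduction

### Previous results

Huang [H1] identified vertex operator algebras with geometric vertex operator algebras, which are defined by sewing spheres with tubes. Sewing is represented up to a factor $e^{c\Gamma}$, where $\Gamma$ is an infinite series. He proved its convergence using the determinant line bundle.

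Barron [B2] developed sewing for N=1 superspheres and proved that the series describing the uniformizing maps converge; see also [H2]. Her isomorphism theorem [B3, Theorem 8.1] states that the categories of N=1 Neveu–Schwarz and N=1 supergeometric vertex operator superalgebras (VOSAs) of central charge $c$ are isomorphic, **provided** that $e^{c\Gamma}$ converges for every sewable pair. This hypothesis is automatic for $c=0$. It was stated without proof in the announcement [B1], and is Conjecture 3.5 in the later full account [B3].

For N=2, Barron [B4] constructed the moduli space and proposed the sewing operation and the isomorphism theorem as future work. There are infinitely many inequivalent N=2 superspheres [B5], so one must first show that sewing stays in that moduli space.

In related work, Gui [G] proves convergence of sewing on ordinary Riemann surfaces, and Heluani [He] treats changes of supercoordinates. Neretin [N] constructs representations of the semigroup of N=1 superannuli from Fock representations with restricted parameters. I know of no previous proof of Barron's conjecture, or of an isomorphism theorem for any $N\ge2$.

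### New results

Throughout, $N\in\{1,2,3\}$. Suppose two superspheres with tubes can be sewn along an annulus $r_-<|z|<r_+$. Inserting the dilation $(z,\theta)\mapsto(s^2z,s\theta)$ into the gluing gives a family $\Sigma_s$ over
$$\Delta=\{s\in\mathbb C:|s|^2<r_+/r_-\}.$$
The actual sewing is $\Sigma_1$, and $\Gamma$ is a formal power series in $s$ (Barron's $t^{1/2}$).

Let $\Omega\subset\Delta$ be the set where $\Sigma_s$ is isomorphic to the standard supersphere. Call the pair *admissible* if $\Omega$ contains the closed unit disc.

**Theorem A.** *The set $\Omega$ is open and contains $0$. The series $\Gamma'(s)$ is the Taylor series of the holomorphic function on $\Omega$ given by (6) below. If $N\le2$, then $\Omega=\Delta$. In that case every sewable pair is admissible and $\Gamma$ converges on all of $\Delta$.*

**Corollary.** *Conjecture 3.5 of [B3] is true. Hence Theorem 8.1 of [B3] holds unconditionally, for every $c\in\mathbb C$.*

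**Theorem B.** *For $N=1,2,3$ and every $c\in\mathbb C$, the categories of $N$-superconformal VOSAs and $N$-supergeometric VOSAs of central charge $c$ are isomorphic. The sewing axiom is imposed on all sewable pairs for $N=1,2$, and on all admissible pairs for $N=3$.*

**Theorem C.**

1. *For $N=1,2$, the radius in Theorem A cannot be improved in general.*
2. *For $N=3$, there are sewable pairs for which $e^{c\Gamma}$ diverges at $s=1$ for every $c\notin\frac32\mathbb Z_{\ge0}$.*
3. *Let $N=3$, let $c$ be arbitrary, and take any sewable pair. For $0<r\le(r_+/r_-)^{1/2}$, all sewing series of the universal VOSA $V^c$ converge on $0<|s|<r$ if and only if $\{|s|<r\}\subset\Omega$.*

The categories in Theorem B are defined over $\mathbb C$ in §4. Its proof does not use Barron's theorem.

**Sources of ideas.** The use of the Fischer–Grauert theorem and the plan of §6 follow Huang and Barron. Obtaining convergence from a differential equation in the sewing parameter follows [TUY] and [G]. Theorem C is modelled on the vanishing of tau functions where Birkhoff factorization fails [SW].

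## 2. Geometry

### Superconformal maps

Let $\Lambda$ be the Grassmann algebra on countably many generators. A superfunction on an open set $O\subset\mathbb C$ is an element of $\Lambda\otimes\mathcal O(O)[\theta_1,\dots,\theta_N]$. Each computation therefore involves only finitely many generators. We usually omit $\Lambda\otimes$ from the notation. Domains, injectivity and distinctness of points always refer to bodies.

Put $D_i=\partial_{\theta_i}+\theta_i\partial_z$. A locally invertible map $g=(\tilde z,\tilde\theta)$ is *superconformal* if
$$D_i\tilde z=\sum_j\tilde\theta_jD_i\tilde\theta_j\qquad(1\le i\le N).$$
Its *reduction* $(f(z),U(z)\theta)$ is obtained by setting the generators of $\Lambda$ to zero and discarding terms of order at least two in $\theta$. It satisfies $U^{\mathsf T}U=f'$. For $N=2$ we also require $\det U=f'$, which is the convention of [B4].

The linear superconformal maps form the connected group $G_0=\mathbb C^\times\cdot SO_N$. It contains the dilations $\delta_s(z,\theta)=(s^2z,s\theta)$.

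Maps act on functions by $g\cdot u=u\circ g^{-1}$, and on vector fields by $g_*X=gXg^{-1}$. For an even vector field $X$, we write $e^X$ for the map whose action on functions is $e^X$.

The superconformal vector fields are
$$X_h=h\partial_z+\tfrac12(-1)^{|h|}\sum_i(D_ih)D_i .$$
Let $\mathfrak g$ be the span of the fields $X_k^J=X_{z^k\theta^J}$, for $k\in\mathbb Z$ and $J\subset\{1,\dots,N\}$. Give $X^J_k$ the degree $k+|J|/2-1$, and put
$$L_n=-X_{z^{n+1}},\qquad G^i_{n-1/2}=2X_{z^n\theta_i}.$$
Then $[L_0,X]=-dX$ for $X\in\mathfrak g_d$. Also $\delta_s=s^{2L_0}$ and $\mathfrak g_0=\operatorname{Lie}G_0$.

Let $\mathfrak t$ be spanned by $L_{-1}$ and the $G^i_{-1/2}$. Since $N\le3$, the fields in $\mathfrak g$ regular at $0$ form $\mathfrak r=\mathfrak t\oplus\mathfrak g_{\ge0}$. The translation group $T=\exp\mathfrak t$ acts simply transitively on the $\Lambda$-points of $\mathbb C^{1|N}$. Write $\tau_Z$ for the translation taking $0$ to $Z$.

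The standard supersphere $\mathbb S$ is two copies of $\mathbb C^{1|N}$ glued by $I(z,\theta)=(1/z,i\theta/z)$. The map $I$ and the elements of $T$ and $G_0$ are automorphisms of $\mathbb S$. We have $I_*X_h=X_{(-z^{-2}h)\circ I^{-1}}$. Hence the sheaf of superconformal vector fields on $\mathbb S$ is
$$\bigoplus_J\mathcal O(2-|J|).\tag{1}$$

Let $\mathcal G_+$ be the group of superconformal germs fixing $0$. For $g\in\mathcal G_+$, the defining equation gives $D_i\tilde z(0)=0$. Thus $\delta_s^{-1}g\delta_s$ is holomorphic at $s=0$, with some value $\gamma\in G_0$. Taking a formal logarithm gives a unique expression $g=e^X\gamma$ with $X\in\prod_{d>0}\mathfrak g_d$.

Conjugating by $I$ gives the same description at $\infty$. Let $\mathcal N_-$ be the group of germs at $\infty$ of the form $e^X$ with $X\in\prod_{d<0}\mathfrak g_d$. It contains $T$.

**Lemma 1.** *The following hold, also with holomorphic parameters.*

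(a) *Every pair $(f,U)$ satisfying the conditions above is locally the reduction of a superconformal map.*

(b) *A superconformal map with trivial reduction is $e^X$ for a unique superconformal field $X$ with nilpotent coefficients.*

*Proof.* (a) The map $(f,\sqrt{f'}\,\theta)$ is superconformal, so we may assume $f=z$. Locally, $U$ is then a constant orthogonal matrix times the exponential of a skew-symmetric matrix function. The field $X_{a(z)\theta_i\theta_j}$ has no $\partial_z$ component, and equals $\frac a2(\theta_j\partial_{\theta_i}-\theta_i\partial_{\theta_j})$ up to a cubic term. Exponentials of sums of these fields give the required lifts.

(b) Such a map acts unipotently on functions, so it has a logarithm $X_h$. Since $N\le3$, setting the generators of $\Lambda$ to zero turns $h$ into $a+\sum_{i<j} a_{ij}\theta_i\theta_j$. Triviality of the reduction forces $a=a_{ij}=0$. ∎

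### Rigidity

A *family of superspheres* over a disc is a proper holomorphic submersion with genus-zero fibres, together with an atlas of supercharts. The transition maps are superconformal and holomorphic in the parameter.

The reductions of the transition maps define a rank $N$ vector bundle $\mathcal E$ with local frames $\theta_1,\dots,\theta_N$. It carries a nondegenerate symmetric form $(\theta_i,\theta_j)=\delta_{ij}\,dz$ with values in the relative canonical bundle. For $\mathbb S$ we have $\mathcal E=\mathcal O(-1)^N$.

For individual fibres and $N\le2$, compare the next lemma with [CR] and [B5].

**Lemma 2.**

(a) *If $\mathcal E_{s_0}\cong\mathcal O(-1)^N$, the family is isomorphic to $\mathbb S\times\Delta'$ over a disc $\Delta'$ around $s_0$.*

(b) *An automorphism of $\mathbb S$ whose germ at $\infty$ lies in $\mathcal N_-$ is a translation.*

*Proof.* (a) A proper holomorphic submersion with isomorphic fibres is locally trivial [FG]. So we may take the body to be $\mathbb P^1\times\Delta'$.

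Since $H^1(\mathcal E_{s_0}(1))=0$, a basis of sections of $\mathcal E_{s_0}(1)$ extends to nearby fibres. After shrinking $\Delta'$, it trivializes $\mathcal E(1)$. The symmetric form is now a matrix depending only on $s$, and we can locally make it the identity. For $N=2$, change the sign of a basis vector if necessary to respect the determinant condition. This identifies the reduction of the family with that of $\mathbb S\times\Delta'$.

By Lemma 1(a), the identification lifts locally. By Lemma 1(b), the lifts differ by a Čech cocycle of exponentials of fields with nilpotent coefficients. Filter this sheaf of groups by degree in the generators of $\Lambda$. By (1), the successive quotients are sums of sheaves $\mathcal O(k)$ with $k\ge-1$. These have vanishing $H^1$ on $\mathbb P^1\times\Delta'$. Finitely many successive corrections therefore make the lifts agree.

(b) The body is a Möbius map $z+b$. After composing with a translation, it is the identity. The induced automorphism of $\mathcal O(-1)^N$ is constant and is the identity at $\infty$, so the reduction is trivial. The automorphism is thus $e^X$ for a global field $X$ with only negative degrees. By (1), $X\in\mathfrak t$. ∎

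### The sewing family

A *sewing datum* consists of radii $0<r_-<r_+$ and two germs:

- $\phi\in\mathcal G_+$, extending injectively to $|z|<r_+$ and omitting $\infty$;
- $\psi\in\mathcal N_-$, extending injectively to $|z|>r_-$ and omitting $0$.

Exteriors of discs include $\infty$. Put $\psi_s=\delta_s\psi\delta_s^{-1}$. This map is injective on $|z|>|s|^2r_-$, is holomorphic in $s$, and is the identity at $s=0$.

For $s\in\Delta$, form $\Sigma_s$ from the parts of $\mathbb S$ lying over
$$O_s^-=\mathbb P^1\setminus\phi\{|z|\le|s|^2r_-\},\qquad O_s^+=\mathbb P^1\setminus\psi_s\{|z|\ge r_+\}.$$
We identify $\phi(Z)$ with $\psi_s(Z)$ over the annulus $\mathcal A_s=\{|s|^2r_-<|z|<r_+\}$. Any intermediate circle splits the body into two closed Jordan domains. So this is a family of superspheres over all of $\Delta$, including $s=0$.

**Proposition 3.** *The set $\Omega=\{s:\Sigma_s\cong\mathbb S\}$ is open, contains $0$, and depends only on the reductions of $\phi,\psi$. If $N\le2$, it equals $\Delta$.*

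*For $s\in\Omega$ there is a unique isomorphism $\Sigma_s\to\mathbb S$ whose restrictions $F_s^\pm$ to $O_s^\pm$ satisfy $F_s^-\in\mathcal N_-$ and $F_s^+\in\mathcal G_+$. It is holomorphic in $s$, and*
$$H_s:=F_s^-\phi=F_s^+\psi_s\ \text{ on }\mathcal A_s,\qquad F_0^-=1,\quad F_0^+=\phi.\tag{2}$$

*Proof.* The pair $(1,\phi)$ identifies $\Sigma_0$ with $\mathbb S$. By Lemma 2(a),
$$\Omega=\{s:\mathcal E_s\cong\mathcal O(-1)^N\},$$
and this set is open.

For $N=1$, the bundle $\mathcal E$ is a line bundle. For $N=2$, it is the sum of the line bundles spanned by $\theta_1\pm i\theta_2$. The fibre degrees of these line bundles are constant on $\Delta$ and equal $-1$ at $s=0$. Hence $\Omega=\Delta$ for $N\le2$.

Take a local trivialization over $\Omega$. Using $I$ and $T$, arrange that $F_s^-(\infty)=\infty$. Then use $G_0$ to obtain $F_s^-\in\mathcal N_-$, and $T$ to obtain $F_s^+(0)=0$. These adjustments are locally holomorphic in $s$. The result is unique by Lemma 2(b), so the local solutions agree. ∎

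## 3. The projective factor

The $N$-extended Neveu–Schwarz algebra $\hat{\mathfrak g}$ is the central extension of $\mathfrak g$ by the standard cocycle (see [KL]). In our notation it reads
$$\omega(X_{a\theta^J},X_{b\theta^K})=\delta_{JK}\frac{(-1)^{|J|(|J|-1)/2}}{12}\operatorname{Res}_{z=0}a^{(3-|J|)}(z)\,b(z)\,dz.\tag{3}$$
For $N=1$ this is the normalization of [B3]. The cocycle vanishes on $\mathfrak r\times\mathfrak r$, on $\mathfrak g_{\le0}\times\mathfrak g_{\le0}$, and on $\mathfrak g_0\times\mathfrak g$. We write $\omega_{\mathcal C}$ for (3) with the residue replaced by $\frac1{2\pi i}\oint_{\mathcal C}$.

A *module* means a $\hat{\mathfrak g}$-module $M=\bigoplus_{k\in\frac12\mathbb Z}M_k$ of central charge $c$, graded by $L_0$, with the following properties:

- each $M_k$ is finite-dimensional, and $M_k=0$ for $k\ll0$;
- the action of $\mathfrak g_0$ on each $M_k$ integrates to an algebraic representation of $G_0$.

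Write $\hat X$ for the action of $X\in\mathfrak g$, and put $\bar M=\prod_k M_k$.

The formulas $R(e^X\gamma)=e^{\hat X}\gamma$ and $R(e^X)=e^{\hat X}$ define representations of $\mathcal G_+$ on $M$ and of $\mathcal N_-$ on $\bar M$. This follows from the Baker–Campbell–Hausdorff formula and the vanishing properties of $\omega$.

Let $V^c$ be the vacuum module, induced from the trivial representation of $\mathfrak r$. Let $\mathbf 1'$ be the functional giving the coefficient of its generator $\mathbf 1$. Define $\Gamma\in s\Lambda[[s]]$ by
$$e^{\Gamma(s)}=\langle\mathbf 1',R(\phi)s^{2L_0}R(\psi)^{-1}\mathbf 1\rangle\quad\text{in }V^1.\tag{4}$$

Regard $H_s$ from (2) as an operator on functions. Then $\zeta_s=H_s^{-1}\partial_sH_s$ is a holomorphic superconformal vector field on $\mathcal A_s$. Expand it by degree as $\zeta_s=\sum_d\zeta_{s,d}$, and put
$$\eta_s=-\sum_{d\ne0}d^{-1}\zeta_{s,d},\qquad\text{so that}\qquad[L_0,\eta_s]=\zeta_s-\zeta_{s,0}.$$
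Since $|d|\ge\frac12$, this series converges locally uniformly for $s\in\Omega$ and $z\in\mathcal A_s$.

**Theorem 4.** *For every module $M$, the Taylor series at $s=0$ satisfy*
$$R(\phi)R(\psi_s)^{-1}=e^{c\Gamma(s)}R(F_s^-)^{-1}R(F_s^+)\quad\text{on }M[[s]].\tag{5}$$
*Moreover, $\Gamma'(s)$ is the Taylor series of the function*
$$\omega_{\psi_s(\mathcal C)}(\psi_{s*}L_0,\psi_{s*}\eta_s)-\omega_{\phi(\mathcal C)}(\phi_*L_0,\phi_*\eta_s),\tag{6}$$
*which is holomorphic on $\Omega$. Here $\mathcal C$ is any positively oriented circle about $0$ in $\mathcal A_s$.*

*Proof.* **Step 1: Taylor expansion.** The Taylor coefficients in $s$ of $\psi_s$ are Laurent polynomials, and those of $F_s^+$ are regular at $z=0$.

The coefficients of $F_s^-$ are holomorphic on $\mathbb C^\times$ and meromorphic at $\infty$. The equation $F_s^-=F_s^+\psi_s\phi^{-1}$ and Taylor's formula show that they are also meromorphic at $0$. So they are Laurent polynomials.

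Consequently, both $\psi_s$ and $F_s^-$ are exponentials of elements of $s\,\mathfrak g_{<0}[[s]]$. All four maps in (2) act by substitution on $\Lambda((z))[\theta][[s]]$, and (2) holds there. The corresponding operators $R(\cdot)$ act on $M[[s]]$. Steps 2 and 3 take place in these formal spaces.

**Step 2: conjugation.** Let $g$ be $\phi$ or $\psi_s$. Exponentiating the adjoint action in the central extension gives a functional $\sigma_g$, independent of $M$, such that
$$R(g)\hat XR(g)^{-1}=\widehat{g_*X}+c\,\sigma_g(X).$$
The vanishing properties of $\omega$ show that $\sigma_\phi$ vanishes on $\mathfrak g_{\ge0}$, and that $\sigma_{\psi_s}$ vanishes on $\mathfrak g_{\le0}$.

The lift of $g_*$ is an automorphism of the central extension. Therefore
$$\sigma_g([X,X'])=\omega(g_*X,g_*X')-\omega(X,X').$$
Take $X=L_0$ and $X'=\eta_s$. Since $\sigma_g(\zeta_{s,0})=0$ and $\omega(L_0,\cdot)=0$, we get
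$$\sigma_g(\zeta_s)=\omega(g_*L_0,g_*\eta_s).\tag{7}$$

**Step 3: logarithmic derivatives.** Put
$$\xi^\pm=(F_s^\pm)^{-1}\partial_sF_s^\pm,\qquad\beta=\psi_s^{-1}\partial_s\psi_s.$$
As $R$ is a representation of each of $\mathcal G_+$ and $\mathcal N_-$, the logarithmic derivatives of $R(F_s^\pm)$ and $R(\psi_s)$ are $\hat\xi^\pm$ and $\hat\beta$. Differentiating (2) gives
$$\xi^-=\phi_*\zeta_s,\qquad\xi^+=\psi_{s*}(\zeta_s-\beta).$$
Let $A_-=R(F_s^-)R(\phi)$ and $A_+=R(F_s^+)R(\psi_s)$. Using $\sigma_{\psi_s}(\beta)=0$, we find
$$A_-^{-1}\partial_sA_-=R(\phi)^{-1}\hat\xi^-R(\phi)=\hat\zeta_s-c\,\sigma_\phi(\zeta_s),$$
$$A_+^{-1}\partial_sA_+=R(\psi_s)^{-1}\hat\xi^+R(\psi_s)+\hat\beta=\hat\zeta_s-c\,\sigma_{\psi_s}(\zeta_s).$$
Thus $\partial_s(A_-A_+^{-1})=c\kappa A_-A_+^{-1}$, where
$$\kappa=\sigma_{\psi_s}(\zeta_s)-\sigma_\phi(\zeta_s).$$
Since $A_-=A_+$ at $s=0$, this proves (5) with $\int_0^s\kappa$ in place of $\Gamma$. Taking the vacuum matrix coefficient in $V^1$ and comparing with (4) gives $\Gamma=\int_0^s\kappa$.

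**Step 4: holomorphy.** The integrands in (6) are jointly holomorphic near the contours. Locally in $s$, the contours may be replaced by fixed ones. Hence (6) is holomorphic on $\Omega$.

Near $s=0$ we may expand under the integral sign. Each Taylor coefficient of an integrand is holomorphic inside the contour except for a pole at $0$, so its integral is a residue. By (7), the Taylor series of (6) is $\kappa=\Gamma'$. ∎

Theorem A follows from Proposition 3 and Theorem 4.

*Proof of the Corollary.* In the notation of [B3], the local coordinates at the two sewn tubes are $\phi^{-1}$ and $I\psi^{-1}$, where
$$\phi=e^{-\sum_j(A_jL_j+M_{j-1/2}G_{j-1/2})}\,\delta_a^{-1},\qquad\psi=e^{\sum_j(B_jL_{-j}+N_{j-1/2}G_{-j+1/2})}.$$
By definition [B1, §3], the tubes can be sewn when the two charts contain closed discs of radii $r$ and $1/r$ that are free of other punctures.

Enlarge these discs slightly. Compose $\psi$ with a translation, if necessary, so that it omits $0$; this does not change (4), because $\mathfrak t\mathbf 1=0$. We obtain a sewing datum with $r_-<r<r_+$.

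Barron's series satisfies an identity of the form
$$R(\phi)s^{2L_0}R(\psi)^{-1}=e^{\hat\Psi_-}e^{\hat\Psi_+}e^{2\Psi_0L_0}(a/s)^{-2L_0}\,e^{c\Gamma(a/s,A,M,B,N)},$$
where $\Psi_-$ has negative degrees and $\Psi_+$ has positive degrees [B3, Corollary 3.4]. Its vacuum matrix coefficient shows that her series is our $\Gamma(s)$.

By Theorem A, $e^{c\Gamma(s)}$ is holomorphic on a disc of radius greater than $1$. Its Taylor series therefore converges absolutely at $s=1$. Working with finitely many Grassmann generators loses nothing here, since each Grassmann component depends only on a finitely generated quotient of $\Lambda$. ∎

## 4. The two categories

An **$N$-superconformal VOSA** of central charge $c$ is a complex vertex superalgebra $(V,Y,\mathbf 1)$ with vectors $b^J$ of parity $|J|$, one for each $J\subset\{1,\dots,N\}$. We require that
$$Y(b^J,z)=\sum_k\hat X_k^Jz^{-k-1}\tag{8}$$
makes $V$ a module in the sense of §3, and that $\hat L_{-1}$ is the translation operator. Morphisms are even linear maps preserving $Y$, $\mathbf 1$ and the $b^J$. The vacuum module $V^c$ is the universal example [K].

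For $N=1$ these are the complex Neveu–Schwarz VOSAs. For $N=2$, integrability to $G_0$ says that the $U(1)$ charge is diagonalizable, with eigenvalues in $2k+2\mathbb Z$ on $V_k$. For $N=3$ it says that the $\mathfrak{so}_3$ spins are integers. Section 6 shows that the geometry forces these conditions.

**Moduli spaces.** Consider tuples $(\phi_0;\phi_1,\dots,\phi_n)$ with $\phi_0\in\mathcal N_-$ and $\phi_j=\tau_{Z_j}g_j$, where $g_j\in\mathcal G_+$ and the $Z_j$ have distinct bodies. Let $K(n)$ be the set of these tuples modulo simultaneous left composition by $T$. By Lemma 2(b), it is the moduli space of standard superspheres with one outgoing and $n$ incoming tubes. The local coordinates are $I\phi_0^{-1}$ and the $\phi_j^{-1}$.

Write $\phi_0=e^{X_0}$ and $g_j=e^{X_j}\gamma_j$. A function of the tuple is *meromorphic* if it is a polynomial with complex coefficients in:

- the coefficients of the $X_j$, and regular functions of the $\gamma_j\in G_0$;
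- the components of the points $Z_j=(z_j,\vartheta_j)$, and the $(z_j-z_k)^{-1}$.

**Sewing.** Let $P=(\phi_0;\phi_1,\dots,\phi_m)$ and $Q=(\psi;\chi_1,\dots,\chi_n)$. They are *sewable at $i$* if, after translating each, $(\phi_i,\psi)$ is a sewing datum whose two image discs contain no other punctures. For $s\in\Omega\setminus\{0\}$, put
$$P\circ_i^sQ=(F_s^-\phi_0;F_s^-\phi_1,\dots,F_s^+\delta_s\chi_1,\dots,F_s^+\delta_s\chi_n,\dots,F_s^-\phi_m),$$
where the entries from $Q$ replace the $i$-th entry. Write $P\circ_iQ$ when $s=1$.

The series $\Gamma$, admissibility and the class $P\circ_iQ$ do not depend on the choices. By Lemma 2(b), this class may be computed from any isomorphism $(F^-,F^+):\Sigma_1\to\mathbb S$ with $F^-\in\mathcal N_-$.

In two *elementary* cases a sewable pair is admissible and $\Gamma=0$:

- If $\psi=1$, take $F^-=1$ and $F^+=\phi_i$.
- If $\phi_i\in TG_0$, take $F^-=\phi_i\psi\phi_i^{-1}$ and $F^+=\phi_i$.

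The same formulas with $\psi_s$ in place of $\psi$ prove admissibility, and (4) gives $\Gamma=0$.

An **$N$-supergeometric VOSA** of central charge $c$ is a complex superspace $V=\bigoplus_{k\in\frac12\mathbb Z}V_k$, with $\dim V_k<\infty$ and $V_k=0$ for $k\ll0$. It is equipped with even $\Lambda$-linear maps $\nu(P):V^{\otimes n}\to\bar V$, for all $P\in K(n)$ and $n\ge0$, satisfying these axioms.

1. *Grading.* The map $\nu(1;\delta_a)$ acts on $V_k$ as $a^{2k}$.
2. *Meromorphicity.* For complex vectors $v_j\in V$ and $v'\in\bigoplus_kV_k^*$, the function $\langle v',\nu(\cdot)(v_1,\dots,v_n)\rangle$ is meromorphic. Its pole order along $z_j=z_k$ is bounded in terms of $v_j,v_k$.
3. *Permutation.* The map $\nu$ is $S_n$-equivariant, with the Koszul signs.
4. *Sewing.* Let $p_k$ be the projection onto $V_k$. For each admissible pair, every *sewing series*
$$\mathcal S(s)=\sum_k\big\langle v',\nu(P)(v_1,\dots,p_k\nu(Q)(u_1,\dots,u_n),\dots,v_m)\big\rangle s^{2k}$$
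converges absolutely at $s=1$. Its sum is the corresponding matrix coefficient of $e^{c\Gamma(1)}\nu(P\circ_iQ)$.

Morphisms are linear maps preserving weight and parity and intertwining $\nu$. For $N=1$, these are the axioms of [B3, Definition 4.3] with complex structure constants.

## 5. From algebra to geometry

Let $V$ be an $N$-superconformal VOSA. We use the standard rationality and supercommutativity of products [FHL], [K]. The matrix coefficients of
$$Y(v_1,z_1)\cdots Y(v_n,z_n)\mathbf 1$$
are expansions of polynomials in the $z_j$ and $(z_j-z_k)^{-1}$. The resulting $\bar V$-valued function $W(v_1,z_1;\dots;v_n,z_n)$ is supersymmetric, and its pole orders are bounded as in axiom 2.

Let $\mathcal H$ be the group of germs whose body fixes $0$. By Lemma 1(b), each such germ is uniquely $e^Xg$, where $X$ is regular with nilpotent coefficients and $g\in\mathcal G_+$ has complex coefficients. Since $\omega$ vanishes on regular fields, $R(e^Xg)=e^{\hat X}R(g)$ extends $R$ to a representation of $\mathcal H$.

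Write $\phi_j=\tau_{z_j}h_j$ with $z_j\in\mathbb C$ and $h_j\in\mathcal H$. Define
$$\nu(\phi_0;\phi_1,\dots,\phi_n)(v_1,\dots,v_n)=R(\phi_0)^{-1}W\big(R(h_1)v_1,z_1;\dots;R(h_n)v_n,z_n\big).\tag{9}$$

For nilpotent even $w$ we have $Y(e^{w\hat L_{-1}}v,z)=Y(v,z+w)$. So we may equally evaluate $W$ at the full even coordinates of the $Z_j$, on the vectors $e^{\vartheta_j\cdot\hat G_{-1/2}}R(g_j)v_j$. These vectors stay in a finite-dimensional space determined by $v_j$. Axioms 1–3 follow.

Formula (9) also makes sense over $\Lambda[t]/(t^K)$. There it computes the Taylor expansion along a holomorphic family of tuples with parameter $t$.

**Covariance.** The commutator formula for the fields (8) reads
$$[\hat X,Y(v,z)]=Y(\widehat{X^{(z)}}v,z),$$
where $X^{(z)}$ is the germ at $0$ of $\tau_z^{-1}X\tau_z$.

Suppose $X$ is a finite sum of elements of $\mathfrak g$ with nilpotent coefficients in $\Lambda$ or $\Lambda[t]/(t^K)$. Exponentiate the commutator formula and use $e^X\tau_zh=\tau_ze^{X^{(z)}}h$. This gives
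$$e^{\hat X}\nu(1;\phi_1,\dots,\phi_n,1)(v_1,\dots,v_n,u)=\nu(1;e^X\phi_1,\dots,e^X\phi_n,1)(v_1,\dots,v_n,e^{\hat X}u).\tag{10}$$
If $X$ is regular at $0$, then $e^{\hat X}\mathbf 1=\mathbf 1$. For $g=e^X$ the same calculation then gives
$$R(g)\nu(1;\phi_1,\dots,\phi_n)=\nu(1;g\phi_1,\dots,g\phi_n).\tag{11}$$

Equation (11) also holds for complex translations and dilations, by the usual conjugation formulas for $L_{-1}$ and $L_0$. It holds for $SO_N$, which is generated by zero modes and so acts by automorphisms of $V$. Hence it holds for products of all these maps. In particular (9) is $T$-invariant and descends to $K(n)$.

**Proposition 5.** *For any sewable pair, $\mathcal S(s)$ is the Laurent series at $0$ of the corresponding matrix coefficient of $e^{c\Gamma(s)}\nu(P\circ_i^sQ)$. It converges on $0<|s|<r$ whenever $\{|s|<r\}\subset\Omega$.*

*Proof.* By permutation equivariance, take $i=m$ and write $\phi=\phi_m$. Put
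$$\ell(u)=\langle v',\nu(\phi_0;\phi_1,\dots,\phi_{m-1},1)(v_1,\dots,v_{m-1},u)\rangle,$$
$$q=\nu(1;\chi_1,\dots,\chi_n)(u_1,\dots,u_n).$$
By (9) and (5), in $\Lambda((s))$ we have
$$\mathcal S(s)=\ell\big(R(\phi)R(\psi_s)^{-1}s^{2L_0}q\big)=e^{c\Gamma(s)}\,\ell\big(R(F_s^-)^{-1}s^{2L_0}R(B_s)q\big),\tag{12}$$
where $B_s=\delta_s^{-1}F_s^+\delta_s$.

Since $F_s^+\in\mathcal G_+$, the family $B_s$ is holomorphic at $s=0$ near every compact subset of $\mathbb C$. Moreover, if $F_s^+=\exp(\sum_{d>0}X_d(s))\gamma(s)$, then
$$B_s=\exp\Big(\sum_{d>0}s^{2d}X_d(s)\Big)\gamma(s).$$
Thus (11) applies to $B_s$ modulo every power of $s$. By Step 1 of Theorem 4, (10) applies in the same way to $F_s^-$.

Introduce a second small parameter $t$. Define $\ell_t$ by replacing each $\phi_j$ in $\ell$ by $F_t^-\phi_j$. Define $q_t$ by replacing each $\chi_j$ in $q$ by $B_t\chi_j$. By (10) and (11), their Taylor series are
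$$\ell_t=\ell\circ R(F_t^-)^{-1},\qquad q_t=R(B_t)q.\tag{13}$$
Let $\Phi(s,t)$ be the matrix coefficient, on the given vectors, of
$$\nu(F_t^-\phi_0;F_t^-\phi_1,\dots,F_t^-\phi_{m-1},\delta_sB_t\chi_1,\dots,\delta_sB_t\chi_n).$$
By (9), a power of $s$ times $\Phi$ is holomorphic near $(0,0)$.

For distinct nonzero $z_j$ and distinct $w_j$, we have the Laurent expansion
$$W(v_1,z_1;\dots;s^{2L_0}u_1,s^2w_1;\dots)=\sum_ks^{2k}\,W\big(v_1,z_1;\dots;p_kW(u_1,w_1;\dots),0\big).$$
Indeed, the coefficients of each power of $s$ on both sides are rational in $z,w$. They have the same expansion for $|z_1|>|z_2|>\cdots$ and $|w_1|>|w_2|>\cdots$, because $s^{2L_0}Y(u,w)s^{-2L_0}=Y(s^{2L_0}u,s^2w)$.

It follows that
$$\Phi(s,t)=\sum_k\ell_t(p_kq_t)s^{2k}.$$
Expand in $t$ by (13), put $t=s$, and compare with (12). This shows that $\mathcal S(s)$ is the Laurent series of $e^{c\Gamma(s)}\Phi(s,s)$. As $\delta_sB_s=F_s^+\delta_s$, the function $\Phi(s,s)$ is the required matrix coefficient of $\nu(P\circ_m^sQ)$.

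For $s\in\Omega\setminus\{0\}$, the punctures of $P\circ_m^sQ$ are distinct and all its coordinates are holomorphic in $s$. So $\Phi(s,s)$ is holomorphic there. Theorem A now gives the convergence statement. ∎

For an admissible pair we may take $r>1$, since $\Omega$ is open. This proves axiom 4.

## 6. From geometry to algebra

Let $(V,\nu)$ be supergeometric. Define
$$\mathbf 1=\nu(1),\qquad Y(u,z)v=\nu(1;\tau_z,1)(u,v)\quad(z\in\mathbb C^\times),$$
where $(1)\in K(0)$. For $g\in\mathcal G_+$ and $h\in\mathcal N_-$, put
$$\rho(g)=\nu(1;g),\qquad\rho(h)=\nu(h^{-1};1).$$

By meromorphicity, differentiation at $(1;1)$ defines maps $\hat X:V\to\bar V$ for $X\in\mathfrak g$. They satisfy
$$\nu(e^{-\epsilon X};e^{\epsilon X'})=1+\epsilon(\hat X+\hat X').\tag{14}$$
Here $\epsilon^2=0$, the germ $X$ at $\infty$ has negative degrees, the germ $X'$ at $0$ has nonnegative degrees, and $\epsilon X,\epsilon X'$ are even. Each matrix coefficient involves only finitely many terms. By $T$-invariance, (14) also holds for any $X'$ regular at $0$.

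All sewings below are elementary, except for one in Step 3.

**Step 1: weights.** Let $a^{2L_0}$ denote the operator in axiom 1. Sewing with $(1;\delta_a)$ at the output and at the inputs gives
$$a^{2L_0}\nu(P)=\nu(\delta_aP\delta_a^{-1})(a^{2L_0})^{\otimes n},$$
where conjugation is entrywise. Together with meromorphicity, this has the following consequences:

- $\mathbf 1\in V_0$, and $\hat X$ lowers weights by $d$ for $X\in\mathfrak g_d$.
- For homogeneous vectors, $\langle v',Y(u,z)v\rangle$ is a Laurent monomial of degree $\operatorname{wt}v'-\operatorname{wt}u-\operatorname{wt}v$, or zero. Hence $Y(u,z)v\in V((z))$.
- The operators $\rho(g)$ do not raise weights, the $\rho(h)$ do not lower them, and $\rho(G_0)$ preserves them.

Elementary sewings show that $\rho$ is multiplicative on each of $\mathcal G_+$ and $\mathcal N_-$, and that $\nu(h^{-1};g)=\rho(h)\rho(g)$. Thus $\rho|_{G_0}$ integrates the action of $\mathfrak g_0$. By axiom 1, $\hat L_0$ is the weight operator.

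**Step 2: the vertex superalgebra.** We have
$$(1;\tau_z,1)\circ_1(1)=(1;1),\qquad(1;\tau_z,1)\circ_2(1)=(1;\tau_z).$$
These give $Y(\mathbf 1,z)=1$ and $Y(v,z)\mathbf 1\in v+zV[[z]]$.

For even $\epsilon$ with $\epsilon^2=0$, we have $(1;\tau_\epsilon)\circ_1(1)=(1)$ and
$$(1;\tau_\epsilon)\circ_1(1;\tau_z,1)=(1;\tau_{z+\epsilon},1)\circ_2(1;\tau_\epsilon).$$
These give $\hat L_{-1}\mathbf 1=0$ and $[\hat L_{-1},Y(v,z)]=\partial_zY(v,z)$.

For $|z_1|>|z_2|>0$,
$$(1;\tau_{z_1},1)\circ_2(1;\tau_{z_2},1)=(1;\tau_{z_1},\tau_{z_2},1).$$
So $\langle v',Y(u_1,z_1)Y(u_2,z_2)v\rangle$ is the expansion of a rational function. By axiom 3, the opposite product expands the same function, up to the Koszul sign. By axiom 2, a power of $z_1-z_2$ depending only on $u_1,u_2$ makes this function a Laurent polynomial. This proves locality, so $V$ is a vertex superalgebra.

**Step 3: the relations of $\hat{\mathfrak g}$.** Let $X,X'$ be homogeneous in degree and parity. Choose $\epsilon,\epsilon'$ with square zero and $\epsilon\epsilon'\ne0$, such that $x=\epsilon X$ and $y=\epsilon'X'$ are even. Then
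$$e^xe^y=e^ye^{[x,y]}e^x.\tag{15}$$
We claim that
$$(1+\hat x)(1+\hat y)=(1+c\,\omega(x,y))(1+\hat y)(1+\widehat{[x,y]})(1+\hat x).\tag{16}$$

If both degrees are nonnegative, or both are negative, then $\omega(x,y)=0$. In this case (16) follows by applying $\rho$ to (15).

If $\deg X\ge0>\deg X'$, sew $(1;e^x)$ with $(e^{-y};1)$. The reductions are trivial, so the pair is admissible by Proposition 3. Formula (4) gives $\Gamma(1)=\omega(x,y)$. Since $[x,y]$ is homogeneous, (15) is a factorization $\phi\psi^{-1}=(F^-)^{-1}F^+$. The sewing axiom now gives (16).

Expanding (16), and using skew-symmetry for the remaining case, gives
$$[\hat X,\hat X']=\widehat{[X,X']}+c\,\omega(X,X').$$

**Step 4: the generating fields.** Put $b^J=\hat X^J_{-1}\mathbf 1$. For $Q=(e^{-\epsilon X^J_{-1}})\in K(0)$, an elementary sewing gives $\nu(Q)=\mathbf 1+\epsilon b^J$.

Use $w$ as the even coordinate on $\mathbb S$, and put $\xi=X_{(w-z)^{-1}\theta^J}$. Then
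$$(1;\tau_z,1)\circ_1Q=(e^{-\epsilon\xi_\infty};e^{-\epsilon\xi_0}),$$
where the germs of $\xi$ at $\infty$ and $0$ are
$$\xi_\infty=\sum_{k<0}z^{-k-1}X_k^J,\qquad\xi_0=-\sum_{k\ge0}z^{-k-1}X_k^J.$$
By (14), $Y(b^J,z)=\hat\xi_\infty-\hat\xi_0$. This is (8). Thus $V$ is an $N$-superconformal VOSA.

**Step 5: the data $\mathbf 1,Y,\hat X$ determine $\nu$.** They determine $\rho$ on $G_0$, because $G_0$ is connected.

Let $X$ be a finite sum of fields of positive degrees, or a finite sum of fields of negative degrees. Then $e^{tX}$ is a one-parameter group of convergent germs. Its image under $\rho$ is a one-parameter group on each $V_{\le k}$, respectively on each $V/V_{>k}$, with derivative $\hat X$. Hence $\rho(e^X)=e^{\hat X}$. The same formula holds for infinite sums, since each matrix coefficient depends on finitely many coordinates. This determines $\nu$ on $K(1)$.

Any tuple is obtained from one of the form $(1;\tau_{z_1},\dots,\tau_{z_n})$, with $z_j\in\mathbb C$, by elementary sewings with $(\phi_0;1)$ and the $(1;h_j)$. When $|z_1|$ is sufficiently large,
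$$(1;\tau_{z_1},\dots,\tau_{z_n})=(1;\tau_{z_1},1)\circ_2(1;\tau_{z_2},\dots,\tau_{z_n}).$$
Induction on $n$ and rationality therefore determine $\nu$ everywhere.

*Proof of Theorem B.* Applying this section to the structure (9) returns the original $\mathbf 1$, $Y$ and $\hat X$, and hence the original $b^J$.

Conversely, start with $\nu$, construct its superconformal VOSA, and apply (9). The resulting supergeometric structure has the same $\mathbf 1,Y,\hat X$ as $\nu$. It equals $\nu$ by Step 5.

By (9), algebraic morphisms intertwine $\nu$. By the definitions in this section, geometric morphisms preserve $\mathbf 1$, $Y$ and the $b^J$. So the two constructions are mutually inverse functors. ∎

## 7. Proof of Theorem C

We use a standard identity. Let $(x_+,h,x_-)$ be an $\mathfrak{sl}_2$-triple in $\hat{\mathfrak g}$, with $x_\pm$ homogeneous of opposite nonzero degrees. Suppose $x_+\mathbf 1=0$ and $h\mathbf 1=k\mathbf 1$. Then
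$$x_+^nx_-^n\mathbf 1=n!\,k(k-1)\cdots(k-n+1)\mathbf 1,$$
and so
$$\langle\mathbf 1',e^{\alpha x_+}e^{\beta x_-}\mathbf 1\rangle=(1+\alpha\beta)^k.\tag{17}$$

**Part 1.** For $0<a<\frac12$, take $\phi=e^{aL_2}$ and $\psi=e^{-aL_{-2}}$. Their bodies are $z(1-2az^2)^{-1/2}$ and $(z^2-2a)^{1/2}$. They form a sewing datum with $r_+^2=1/(2a)$ and $r_-^2=2a$.

Apply (17) with $x_+=L_2/2$, $x_-=-L_{-2}/2$ and $k=-c/8$. We obtain
$$\Gamma(s)=-\tfrac18\log(1-4a^2s^4).$$
Its disc of convergence is exactly $\Delta$.

**Part 2.** For $N=3$, the fields $X_{a(z)\theta_i\theta_j}$ form the loop algebra of $\mathfrak{so}_3\cong\mathfrak{sl}_2$. The element $h=4iX_{\theta_1\theta_2}$ is a coroot, and (3) gives $\omega(h\otimes z,h\otimes z^{-1})=\frac43$. The level is therefore $2c/3$.

Complete $h$ to a standard triple $(\mathsf e,h,\mathsf f)$, and take
$$\phi=e^{a\,\mathsf e\otimes z},\qquad\psi=e^{-\mathsf f\otimes z^{-1}}.$$
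These maps have identity body and are defined over $\mathbb C$ and $\mathbb P^1\setminus\{0\}$, respectively. So $(1;\phi)$ and $(\psi;1)$ are sewable, with arbitrary radii. By (17),
$$e^{c\Gamma(s)}=(1+as^2)^{2c/3}.$$
For $|a|>1$, this series diverges at $s=1$ unless $2c/3\in\mathbb Z_{\ge0}$.

**Part 3.** Sufficiency is Proposition 5. For necessity, suppose all sewing series converge on $0<|s|<r$. Since $\Omega$ depends only on reductions, we may set the generators of $\Lambda$ to zero.

*The coefficients of $F_s^-$ extend holomorphically to $|s|<r$.* Put $\mathbf 1$ in every input. By (12) and the invertibility of $R(\phi_0)$, all components of
$$e^{c\Gamma(s)}R(F_s^-)^{-1}\mathbf 1$$
converge for $|s|<r$.

The even part of $\mathfrak g_{<0}$ is the semidirect product of the span of the $L_{-n}$, $n>0$, with $\mathfrak n=z^{-1}\mathfrak{so}_3[z^{-1}]$. So we can write $F_s^-=\tilde f_se^{-j(s)}$, where $\tilde f_s=(f_s,\sqrt{f_s'}\,\theta)$ and $j(s)$ lies in the completion of $\mathfrak n$. The body uniformizer $f_s$ is holomorphic for all $s\in\Delta$. This follows from Proposition 3 applied to N=1 lifts of the bodies of $\phi,\psi$.

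By the Poincaré–Birkhoff–Witt theorem, $V^c$ contains $U(\mathfrak n)\otimes V_{\mathrm{Vir}}$, where $V_{\mathrm{Vir}}$ is the Virasoro vacuum module. The component of $e^{\hat j(s)}R(\tilde f_s)^{-1}\mathbf 1$ in the completion of $U(\mathfrak n)\otimes\mathbf 1$ is $e^{j(s)}$. Under symmetrization $S(\mathfrak n)\cong U(\mathfrak n)$, its coefficients are nonzero multiples of all the monomials in the coordinates of $j(s)$.

Hence $e^{c\Gamma}x^n$ is holomorphic on $|s|<r$, for every coordinate $x$ of $j$ and every $n\ge0$. The cases $n=0,1$ show that $x$ is meromorphic. It has no poles, since $e^{c\Gamma}$ has zeros of finite order and $n$ is arbitrary. This proves the claim.

*The bundle cannot jump.* Suppose $s_0\notin\Omega$ has minimal modulus and $|s_0|<r$. Let $\pi$ be the projection of the body family, and let $\mathcal E(\infty)$ be the twist of $\mathcal E$ by the section at $\infty$. This bundle has degree zero on each fibre.

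For $s\in\Omega$, the functions $\theta_1,\theta_2,\theta_3$ on $\mathbb S$ pull back to a basis $y_1,y_2,y_3$ of sections of $\mathcal E_s(\infty)$. Their values at $\infty$ are the standard frame. Their Taylor coefficients at $\infty$ are coefficients of $F_s^-$.

By Grauert's theorem that proper direct images of coherent sheaves are coherent [GR], evaluation at $\infty$ is a map of coherent sheaves
$$\pi_*\mathcal E(\infty)\to\mathcal O_\Delta^3.$$
It is an isomorphism over the nonempty open set $\Omega$, so its cokernel is torsion. Thus, for each $a$, the section $(s-s_0)^ny_a$ extends across the fibre over $s_0$ for some minimal $n\ge0$.

If $n>0$, the claim shows that every Taylor coefficient at $\infty$ of this extension vanishes at $s_0$. The extension then vanishes on the whole fibre and is divisible by $s-s_0$. This contradicts minimality, so $n=0$.

Therefore $y_1\wedge y_2\wedge y_3$ is a nonzero section of a degree-zero line bundle on the fibre over $s_0$. It vanishes nowhere, so $\mathcal E_{s_0}\cong\mathcal O(-1)^3$. By Lemma 2(a), $s_0\in\Omega$, a contradiction. ∎
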